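\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}

\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\S{{\mathcal S}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}
\def\rk{\operatorname{rk}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Subfactor projections without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Feighn proved that the projection $\pi_A(B)$ of a free
factor $B<\FF_n$ to the splitting complex of a free factor $A$ is
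bounded when $A$ and $B$ are in general position. We determine
$\pi_A(B)$ for every pair. Either it has diameter at most 4, or it is
unbounded and within distance 2 of a relative splitting complex, and a
canonical free factor system of $A$ decides which. We prove a Behrstock
inequality for any number of factors and a finiteness theorem for large
projections, both with no assumption on the position of the factors. We
also describe the image of Outer space in any finite product of
splitting complexes of proper free factors, up to an error of $10n$.
Unlike for surfaces, this image is not cut out by conditions on pairs
when $n\geq4$.
\end{abstract}

\section{Introduction}

Masur and Minsky \cite{MM2} study a mapping class group through the
curve complexes of subsurfaces and the projections between them. In
their setting one knows exactly when a projection is defined. One also
knows all the relations among projections: by the consistency theorem
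of \cite{BKMM}, they follow from Behrstock's inequality \cite{Be} and a
similar condition on nested pairs. We consider the same two questions
for $Out(\FF_n)$.

Let $\F$ be the complex of free factors of $\FF_n$. For a free factor
$A$ of rank $\geq2$ let $\S(A)$ be its splitting complex. The vertices of
$\S(A)$ are the one-edge free splittings of $A$, and two are adjacent if
they have a common refinement. These complexes are hyperbolic
\cite{BFhyp,HM}. We identify $\S(A)$ with its vertex set, and we usually
do not distinguish a free factor from its conjugacy class.

A marked graph $G$ determines a simplex $A|G$ of $\S(A)$, given by the
core of the $A$-cover of $G$. Bestvina and Feighn \cite{BF} define
$\pi_A(B)$ as the union of the $A|G$ over all $G$ in which $B$ is
represented by a subgraph. Put $d_A(B,C)=\diam(\pi_A(B)\cup\pi_A(C))$.
The construction of Bestvina, Bromberg and Fujiwara \cite{BBF} assembles
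the complexes $\S(A)$, $A\in\Y$, into one hyperbolic space, provided the
projections between distinct members of $\Y$ are uniformly bounded and
the following hold for some $K$.
\begin{enumerate}[({B}1)]
\item For distinct $A,B,C\in\Y$, no two of $d_A(B,C)$, $d_B(A,C)$,
  $d_C(A,B)$ exceed $K$.
\item For distinct $A,B\in\Y$, only finitely many other $C\in\Y$ have
  $d_C(A,B)>K$.
\end{enumerate}

\begin{thm}[Bestvina-Feighn \cite{BF}]\label{old}
For $n\geq3$ there is a finite equivariant coloring of $\F$ with the
following properties. If $A\neq B$ have the same color, or if
$d_\F(A,B)>4$, then $\diam\pi_A(B)$ is bounded in terms of $n$. Each
color class satisfies (B1) and (B2) with $K=K(n)$.
\end{thm}

Taylor \cite{T} found the right hypothesis for the coarser projection to
the \emph{free factor} complex of $A$. That projection is bounded unless
$A<B$ or $A$ and $B$ are disjoint (that is, represented by disjoint
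subgraphs of a marked graph), and it satisfies Behrstock's inequality.
He also observed that the projection to $\S(A)$ is unbounded in further
cases \cite[Section 3.3]{Traag}. The splitting complexes are the ones
used in \cite{BF} to detect all exponentially growing automorphisms, and
our goal is to remove the general position hypotheses from Theorem
\ref{old}.

We project a whole collection $\B$ of free factors at once. Let $\supp\B$
be the smallest free factor system that carries $\B$. Let $\pi_A(\B)$ be
the union of the $A|G$ over all $G$ in which $\supp\B$ is represented by
a subgraph. If $\supp\B$ carries $A$, this is all of $\S(A)$.

Call a one-edge free splitting of $\FF_n$ \emph{admissible} for $(A,\B)$
if every member of $\B$ is elliptic and $A$ crosses the edge exactly
once, meaning that the minimal $A$-subtree has one $A$-orbit of edges.
The maximal nontrivial subgroups of $A$ that are elliptic in all
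admissible splittings form a free factor system $\A$ of $A$ (Lemma
\ref{shadow}). We call it the \emph{shadow} of $\B$ in $A$.

A free factor system $\A$ of $A$ is \emph{sporadic} if $\A=\{A\}$, or
$\A=\{A_1,A_2\}$ with $A=A_1*A_2$, or $\A=\{A_1\}$ with $A=A_1*\Z$. The
relative splitting complex $\S(A;\A)\subset\S(A)$ consists of the
splittings in which $\A$ is elliptic \cite{HMrel}. For subsets of $\S(A)$
we write $d(\cdot,\cdot)$ for the \emph{minimal} distance.

\begin{main}
Assume $n\geq3$. Below, $A$ and the $A_i$ denote proper free factors of
$\FF_n$ of rank $\geq2$.
\begin{enumerate}[(1)]
\item Suppose $\supp\B$ does not carry $A$, and let $\A$ be the shadow of
  $\B$ in $A$. If $\A$ is sporadic then $\diam\pi_A(\B)\leq4$. Otherwise
  $\pi_A(\B)$ is unbounded, contains $\S(A;\A)$, and lies in the
  2-neighborhood of $\S(A;\A)$.
\item For any $A_1,\dots,A_k$ and any marked graph $G$,
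  $$\min_i\ d\big(A_i|G,\ \pi_{A_i}(\{A_j: j\neq i\})\big)\leq3.$$
\item For any marked graphs $G,G'$, only finitely many $A$ have
  $\diam(A|G\cup A|G')\geq3$.
\end{enumerate}
\end{main}

The proof is in Section \ref{projections}. It follows that (B1) and (B2)
hold, with $K=11$, for \emph{every} family whose mutual projections are
bounded. The hypothesis $d_\F(A,B)>4$ can be replaced by $d_\F(A,B)>3$,
and this is sharp (Corollary \ref{axioms}).

For $k=2$, part (2) is Behrstock's inequality, extended to unbounded
projections. For $k\geq3$ it gives new relations, and we deduce in
Section \ref{further} that the consistency theorem fails for
$Out(\FF_n)$, $n\geq4$. Nevertheless, one can list all relations among
finitely many projections. The following is the non-nested case of
Theorem \ref{joint}, which also identifies the products explicitly.

\vskip 0.3cm\noindent
{\bf Theorem.} {\it Let $A_1,\dots,A_k$ be proper free factors of rank
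$\geq2$, none conjugate into another. The image of Outer space in
$\S(A_1)\times\cdots\times\S(A_k)$, with the sup metric, is within
Hausdorff distance $10n$ of a finite union of products
$P_1\times\cdots\times P_k$, where each $P_i$ is a simplex or a relative
splitting complex.}
\vskip 0.3cm

Two examples illustrate part (1). In $\FF_4=\<a,b,x,y\>$ take
$A=\<a,x,y\>$ and $B=\<ab^2\>$. Homology shows that these factors are not
disjoint and that $A$ meets every conjugate of $B$ trivially. But the
edges $x,y$ of the rose are admissible, so $\pi_A(B)$ contains the
unbounded set $\S(A;\{\<a\>\})$. Next, in $\FF_5=\<a,b,c,s,t\>$ take
\begin{equation}\label{example}
A=\<a,\,sbs^{-1},\,tct^{-1}\>,\qquad B=\<a,b,c\>.
\end{equation}
The edges $s,t$ are admissible and the shadow consists of three cyclic
groups. So $\pi_A(B)$ is unbounded, although $A$ and $B$ have the same
homology.

The guiding idea comes from \cite[Lemma 4.4 and Proposition 4.6]{BF}: a
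folding path advances in $\S(A)$ only while $A$ crosses some edge exactly
once. We prove a version of this for Hatcher's surgery paths
\cite{H,HH}, which can be steered so that the projections to other
factors do not move at all. We work with clopen subsets of
$\partial\FF_n$ in place of spheres. Other notions of projection based on
sphere systems appear in \cite{SS,HaHe}.

\section{Review}\label{review}

Let $F$ be a free group of finite rank $\geq2$. It will be either $\FF_n$
or a free factor of $\FF_n$.

A \emph{halfspace} is a clopen set $X\subset\partial F$ other than
$\emptyset$ and $\partial F$. Its \emph{sides} are $X$ and the complement
$X^*$. The \emph{trace} of $X$ on a set $L\subset\partial F$ is $X\cap
L$, and $X$ \emph{cuts} $L$ if both sides meet $L$. Two halfspaces
\emph{cross} if one cuts both sides of the other, and otherwise they are
\emph{nested}. Since $X$ is a finite union of cylinders, we have:
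\begin{enumerate}
\item[(H)] If $g_m\in F$ converge to $\xi\in\partial F$, then each
  neighborhood of $\xi$ contains a side of $g_mX$ for all large $m$.
\end{enumerate}
Hence only finitely many translates of $X$ cross a given halfspace, and
no $g\neq1$ preserves the pair $\{X,X^*\}$.

Each oriented edge in the Bass-Serre tree of a free splitting determines
a halfspace. By Dunwoody's construction \cite[Chapter II]{DD}, this
identifies free splittings with nonempty $F$-invariant sets of pairwise
nested halfspaces that are closed under complements and have finitely
many orbits. We call such a set a \emph{splitting}. An \emph{edge} is a
one-edge splitting. Two splittings are \emph{compatible} if their union
is a splitting. Marked graphs are the splittings with trivial vertex
stabilizers. A splitting has at most $3\rk F-3$ edges.

A finitely generated subgroup $H$ is elliptic in $S$ if and only if no
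halfspace of $S$ cuts $\partial H$. If $H$ is not elliptic, the
halfspaces that cut $\partial H$ correspond to the edges of its minimal
subtree. When $\rk H\geq2$ their traces form a splitting $H|S$ of $H$,
which we view as a simplex of $\S(H)$. We set $H|S=\emptyset$ if $H$ is
elliptic. Compatible splittings have compatible restrictions.

For a nontrivial free factor $A$, the sets $g\partial A$, $gA\in F/A$,
are pairwise disjoint. We call them \emph{$A$-cosets}. Let $U$ be an edge
and $X\in U$. The number of $A$-cosets cut by $X$ equals the number of
$A$-orbits of edges in the minimal $A$-subtree of $U$. We say that $A$
\emph{crosses} $U$ this many times; ``once'' always means exactly once. A
splitting is \emph{tight} for $A$ if $A$ crosses each of its edges at most
once.

For free factor systems and supports see \cite[Section 2.6]{BFH}. We
allow the empty system and the system $\{F\}$. The nontrivial vertex
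stabilizers of $S$ form a free factor system $\V(S)$. We say $S$ is
\emph{relative to} $\B$ if all members of $\B$ are elliptic. In that case
everything carried by $\supp\B$ is elliptic. When $\supp\B\neq\{\FF_n\}$
we fix a splitting $T_\B$ with $\V(T_\B)=\supp\B$.

Let $T$ be a splitting and $G$ a marked graph. Blowing up each vertex of
$T$ with stabilizer $V\neq1$ to the minimal $V$-subtree of $G$ gives the
following.
\begin{enumerate}
\item[(P1)] There is a marked graph $G'\supset T$ with $B|G'=B|G$ for
  every $B$ that is elliptic in $T$.
\item[(P2)] If $T$ is relative to $\B$, then $A|T\subset\pi_A(\B)$.
\end{enumerate}
Conversely, collapsing the subgraph that represents $\supp\B$ gives:
\begin{enumerate}
\item[(P3)] If $\supp\B$ does not carry $A$, then each $x\in\pi_A(\B)$ is
  compatible with $A|S\neq\emptyset$ for some $S$ relative to $\B$.
\end{enumerate}

\section{Surgery lemmas}

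\subsection{Cutting a halfspace}

Let $\W$ be a finite union of splittings of $F$, not necessarily
compatible. For a splitting $S$ let $i(S,\W)$ be the number of orbits of
crossing pairs in $S\times\W$. Join two members of $\W$ if they cross or
are complementary, and call the resulting components \emph{blocks}. These
are the cross-connected components of Scott and Swarup \cite{ScSw}. A
block cuts a set if one of its members does. We will use the following
repeatedly.
\begin{enumerate}
\item[($*$)] If a halfspace $W$ crosses no member of a block $\X$, then
  $\X$ cuts at most one side of $W$.
\end{enumerate}
This is clear if $\X=\{X,X^*\}$. Otherwise $W\notin\X$, so each member of
$\X$ cuts exactly one side of $W$. Crossing members $X,X'$ cut the same
side, since $W\subset X$ and $W^*\subset X'$ would give
$X^*\cap X'^*=\emptyset$.

\begin{lemma}\label{surgery}
Let $Z$ be minimal under inclusion among the halfspaces of $S$ that cross
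a member of the block $\X$. Assume that only finitely many members of $\X$
cut $Z$, and that $gZ\cap Z=\emptyset$ whenever $g\neq1$ and $g\X=\X$. Let
$Z_1,\dots,Z_m$ be the pieces into which $\X$ cuts $Z$. Form $S'$ by
replacing the orbits of $Z,Z^*$ in $S$ with the orbits of the $Z_j,Z_j^*$.

Then $S'$ is a splitting compatible with $S$, and $i(S',\W)<i(S,\W)$.
\end{lemma}

\begin{proof}
Suppose $W\in S$ and $W\subsetneq Z$. Then $W$ crosses no member of $\X$,
and $\X$ cuts $W^*\supset Z^*$. By ($*$), $W$ lies in a single piece.
Every halfspace of $S$ has a side that contains $Z$ or is properly
contained in $Z$, so it is nested with all pieces.

Next we show that $Z_i$ and $gZ_j$ are nested for $g\neq1$. This is clear
if $gZ\cap Z=\emptyset$. It follows from the previous paragraph if
$gZ\subset Z$ or $Z\subset gZ$. In the remaining case $gZ^*\subsetneq Z$.
Then $g\X\neq\X$, and there are $a,b$ with $gZ^*\subset Z_a$ and
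$Z^*\subset gZ_b$. Each $Z_i$ has a side in $Z_a^*$ and each $gZ_j$ has a
side in $gZ_b^*$, so it suffices to show that these two sets are disjoint.

Suppose $\xi$ lies in both. Then $\xi\in Z-Z_a$, so some $X\in\X$ contains
$\xi$ and misses $Z_a$. Likewise some $X'\in g\X$ contains $\xi$ and
misses $gZ_b$. The block $g\X$ cuts $X^*\supset gZ^*$, so by ($*$) it does
not cut $X$. Thus $X\subset X'$. By symmetry $X=X'$, contradicting
$g\X\neq\X$.

Finally we count crossings. Some member of $\X$ crosses $Z$, and none
crosses a piece. Let $W\in\W-\X$, with the side chosen so that $\X$ does
not cut $W$. Then $W$ meets at most one piece, and $Z^*\not\subset W$. If
$W$ crosses $Z_j$, then $W\cap Z=W\cap Z_j$, so $W$ meets both sides of
$Z$ and contains neither. Hence $W$ crosses at most one piece, and does so
only if it crosses $Z$.
\end{proof}

Our first application is a criterion for distance at most 2. It is
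analogous to the filling criterion for paths of Handel and Mosher
\cite[Proposition 2.9]{HMfill}.

\begin{lemma}\label{fill}
Let $s,t\in\S(F)$ and suppose $X\in s$ crosses $Y\in t$. Let $H$ be
generated by the finite set $\{g: gY\text{ crosses }X\}$. If $H$ lies in a
proper free factor of $F$, then $d(s,t)\leq2$.
\end{lemma}

\begin{proof}
Let $\W=s\cup t$. The $H$-translates of $X,Y$ and their complements form a
block $\X$ with stabilizer $H$, and every block is a translate of $\X$. If
$g\notin H$, then $\X$ does not cut $g\partial H$. Indeed, each member of
$\X$ has a side that is not cut by $g\X$, and by (H) this side misses
$g\partial H$.

Among the splittings in which $H$ is elliptic choose $R$ to minimize
$i(R,\W)$. It suffices to show that the minimum is 0. If not, some $Z_0\in
R$ crosses a member of $\X$. Choose $Z_0$ to point away from a vertex
fixed by $H$. Then $Z_0$ misses $\partial H$, and its $H$-translates are
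pairwise disjoint. By (H), only finitely many members of $\X$ cut $Z_0$.
So Lemma \ref{surgery} applies to some $Z\subset Z_0$.

The pieces of $Z$ miss $\partial H$. They do not cut $g\partial H$ for
$g\notin H$, because neither $Z$ nor $\X$ does. Thus $H$ is elliptic in the
new splitting, contradicting minimality.
\end{proof}

From now on $F=\FF_n$ and $\W=T$ is a splitting. Blocks are then pairs
$\{X,X^*\}$, and the two assumptions of Lemma \ref{surgery} are
automatic. We call the replacement of $Z$ by
$$Z_1=Z\cap X,\qquad Z_2=Z\cap X^*$$
a \emph{surgery of $S$ along $T$}. The result of a finite, possibly empty,
sequence of surgeries is a \emph{descendant}. A surgery $S\to S'$ has the
following properties.
\begin{enumerate}[(S1)]
\item $S'$ is compatible with $S$ and $i(S',T)<i(S,T)$. A surgery exists
  unless $S$ is compatible with $T$.
\item A subgroup that is elliptic in $S'$ is elliptic in $S$, because
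  $Z=Z_1\cup Z_2$.
\item Let $B$ be a free factor that is elliptic in $T$. On each $B$-coset,
  one of $Z_1,Z_2$ has the same trace as $Z$ and the other has empty
  trace. So $B|S'=B|S$, and ellipticity of $B$ and tightness for $B$ pass
  from $S$ to $S'$.
\end{enumerate}

\subsection{Legal surgeries}

Fix a proper free factor $A$ of rank $\geq2$. The words ``coset'' and
``tight'' will refer to $A$. Let $P(X)$ be the finite set of cosets cut by
$X$. A surgery is \emph{legal} if $Z$ contains no coset cut by $X$. In
that case $P(Z_1),P(Z_2)\subset P(Z)$. By induction we obtain:
\begin{enumerate}
\item[(L1)] If $S'$ is obtained from $S$ by legal surgeries, then each
  $W\in S$ is a Boolean combination of halfspaces $V\in S'$ with
  $P(V)\subset P(W)$. If $S$ is tight, so is $S'$. If $\V(S)=\{A\}$, then
  $\V(S')=\{A\}$.
\end{enumerate}
A \emph{reduction of $S$ along $T$} is the result of performing legal
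surgeries along $T$ for as long as possible.
\begin{enumerate}
\item[(L2)] Let $S'$ be a reduction along $T$. If $Z\in S'$ crosses $X\in
  T$, then each side of $Z$ contains a coset cut by $X$. In particular,
  if $T$ is tight then $S'$ is compatible with $T$.
\end{enumerate}
To see this, note that each side of $Z$ contains a minimal halfspace of
$S'$ crossing $X$, and the corresponding surgery is illegal.

Suppose $\V(R)=\{A\}$, and let $v$ be the vertex of $R$ fixed by $A$. The
\emph{directions} of $R$ are the halfspaces given by the edges at $v$,
pointing away from $v$. They are pairwise disjoint, they miss $\partial
A$, and $A$ permutes them freely. For $g\notin A$ the coset $g\partial A$
lies in the direction of $gv$.

Call a halfspace $W$ \emph{extreme} for $R$ if it cuts $\partial A$ and
all other cosets that it cuts lie in a single direction. Every splitting
$S$ in which $A$ is not elliptic contains an extreme halfspace. Indeed,
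take $W\in S$ with $P(W)\neq\emptyset$, view $P(W)$ as a finite set of
vertices of $R$, and translate an endpoint of its convex hull to $v$.

\subsection{Restricting progress in $\S(A)$}

\begin{lemma}\label{legal}
Suppose $A$ is not elliptic in $S$, and $S'$ is obtained from $S$ by legal
surgeries. If $A$ crosses no edge of $S'$ once, then $d(A|S,A|S')\leq1$.
\end{lemma}

\begin{proof}
Let $R$ be a reduction of $T_{\{A\}}$ along $S'$. Choose $W\in S$ extreme
for $R$, with its other cosets in the direction $Y$. Set
$$E=\{V\in S':\ \partial A\in P(V)\subset P(W)\}.$$
By (L1), the trace of $W$ on $\partial A$ is a Boolean combination of the
traces of a finite nonempty subset $E_0\subset E$. We take $E_0$ to be
closed under complements.

Each $V\in E$ cuts a second coset, so it cuts $Y$. It cuts no other
direction $Y'$. Otherwise $V$ would cross $Y'$, since it also cuts
$\partial A\subset Y'^*$. By (L2), $Y'$ would then contain a coset from
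$P(V)\subset P(W)$.

Let $V$ be a minimal member of $E_0$. We claim that for every $a\in A$,
some side of $aV$ is cut by no member of $E_0$. For $a=1$ this side is
$V$. If $a\neq1$, the only direction cut by $aV$ is $aY\neq Y$, so one side
of $aV$ contains $Y$. Every member of $E_0$ cuts that side and is nested
with $aV$, so it does not cut the other side. This proves the claim.

It follows that the traces of $aV$ and $W$ on $\partial A$ are nested for
all $a\in A$. So $V$ and $W$ determine compatible vertices of $\S(A)$.
\end{proof}

\begin{lemma}\label{illegal}
If a surgery $S\to S'$ along $T$ is illegal, then $A|S''$ and $A|T$ share
a vertex for every descendant $S''$ of $S'$ along $T$.
\end{lemma}

\begin{proof}
There is a coset $L\subset Z$ cut by $X$, and $Z_1\cap L=X\cap L$. It
suffices to show that the property of having a nontrivial trace on $L$ in
common with $T$ survives surgery.

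Suppose a halfspace with the same nontrivial trace as $X'\in T$ is cut
into two pieces by $X''\in T$. After complementing $X''$ if necessary,
either $X'\subset X''$ or $X''\subset X'$. If $X'\subset X''$, or if $X''$
misses $L$, one piece has trace $X'\cap L$. Otherwise one piece has the
nontrivial trace $X''\cap L$.
\end{proof}

\begin{prop}\label{key}
Suppose $A$ is not elliptic in $S$.
\begin{enumerate}[(a)]
\item Let $S=S_0,\dots,S_m$ be a sequence of surgeries along $T$. If $A$
  crosses no edge of $S_0,\dots,S_{m-1}$ once, then some $w\in A|S$ is
  within distance 4 of every vertex of $A|S_m$.
\item If $A$ is not elliptic in $T$ and $d(A|S,A|T)\geq3$, then some
  descendant of $S$ along $T$ has an edge $U$ that $A$ crosses once, with
  $d(A|S,A|U)\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume $m\geq1$. Let $p\leq m-1$ be maximal such that the first
$p$ surgeries are legal. By Lemma \ref{legal}, some $w\in A|S$ is within 1
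of $A|S_p$, hence within 2 of every vertex of $A|S_{p+1}$. If all $m$
surgeries are legal, then $p+1=m$ and we are done. Otherwise both
$A|S_{p+1}$ and $A|S_m$ meet $A|T$, by Lemma \ref{illegal}. Then
$d(w,A|T)\leq2$, and every vertex of $A|S_m$ is within 4 of $w$.

(b) Perform surgeries until $A$ crosses some edge once or no surgery is
possible, and call the result $S_m$. The proof of (a) shows that all these
surgeries are legal, and that every vertex of $A|S_m$ is within 2 of
$A|S$. If $A$ crossed no edge of $S_m$ once, then $S_m$ would be compatible
with $T$, and Lemma \ref{legal} would give $d(A|S,A|T)\leq2$.
\end{proof}

\section{Subfactor projections}\label{projections}

\subsection{The shadow}

Fix $A$ and $\B$. If there is no admissible edge, the shadow is $\{A\}$.
Otherwise there are tight splittings relative to $\B$, and each is
contained in a maximal one.

\begin{lemma}\label{shadow}
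Suppose there is an admissible edge, and let $Q$ be maximal among tight
splittings relative to $\B$.
\begin{enumerate}[(a)]
\item If $U$ is admissible and $X\in U$ cuts $\partial A$, then $X$ is a
  Boolean combination of halfspaces of $Q$ that cut no coset other than
  $\partial A$. In particular, subgroups elliptic in $Q$ are elliptic in
  $U$.
\item The shadow of $\B$ in $A$ is $\A=\V(A|Q)$.
\item $\S(A;\A)=\{A|U: U\text{ is admissible}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduction of $U$ along $Q$ is tight, relative to $\B$, and compatible
with $Q$. By maximality it is contained in $Q$, so (a) follows from (L1).
Since the edges of $Q$ crossed by $A$ are admissible, (a) implies (b) and
the inclusion $\supset$ in (c).

For the other inclusion let $s\in\S(A;\A)$. Let $T$ be the tree
corresponding to the admissible edges of $Q$, and let $T_A$ be its minimal
$A$-subtree. Each edge of $T$ lies in $gT_A$ for exactly one $gA$. Join
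each $gA\in\FF_n/A$ to all vertices of $gT_A$. The resulting bipartite
graph $\Gamma$ is a tree, the skeleton of this covering of $T$ in the
sense of Guirardel \cite{G}.

The stabilizers of the edges of $\Gamma$ at the vertex $A$ are trivial or
belong to $\A$, so they are elliptic in $s$. We can therefore blow up this
vertex to the tree of $s$, equivariantly, and then collapse the edges of
$\Gamma$. The result is a one-edge free splitting $U$ whose minimal
$A$-subtree is the tree of $s$. The vertex stabilizers of $T$, and hence
the members of $\B$, are elliptic in $U$. So $U$ is admissible and
$A|U=s$.
\end{proof}

\begin{lemma}\label{unbounded}
If $\A$ is not sporadic, then $\S(A;\A)$ is unbounded in $\S(A)$.
\end{lemma}

\begin{proof}
If $\rk A=2$ then $\A$ is empty, and $\S(A)$ is quasi-isometric to the
Farey graph. Otherwise we can write $A=C_1*C_2*C_3$ with all $C_i\neq1$, so
that $\{C_1,C_2,C_3\}$ carries $\A$. Choose $1\neq c_i\in C_i$ in no proper
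free factor of $C_i$, and let $H=\<c_1,c_2,c_3\>$.

A free factor that contains $H$ contains every $C_i$. So $H$ is elliptic in
no splitting of $A$, and $s\mapsto H|s$ is a coarsely Lipschitz map
$\S(A)\to\S(H)$. Every splitting of $H$ in which the $c_i$ are elliptic
extends to a splitting of $A$ in which the $C_i$ are elliptic. To see this,
blow up the center of the tree of groups with center $H$, leaves $C_i$ and
edge groups $\<c_i\>$, and collapse the old edges. So it suffices to show
that these splittings of $H$ are unbounded in $\S(H)$.

Identify $H$ with the fundamental group of a four-holed sphere, with the
$c_i$ represented by three boundary components. An essential arc with both
ends on the fourth component defines a splitting in which the $c_i$ are
elliptic. Every essential simple closed curve is disjoint from such an arc,
and the curves form a Farey graph, so these arcs are unbounded in the arc
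graph. By Bowditch and Iezzi \cite{BI}, the arc graph of a compact
orientable surface with boundary is a coarse Lipschitz retract of the
splitting graph of its fundamental group. The lemma follows.
\end{proof}

\subsection{When the projection is bounded}

\begin{proof}[Proof of Main Theorem (1)]
First suppose there is no admissible edge. Let $x,x'\in\pi_A(\B)$ and let
$S,T$ be the corresponding splittings from (P3). All descendants of $S$
along $T$ are relative to $\B$, so Proposition \ref{key}(b) forces
$d(A|S,A|T)\leq2$. Hence $d(x,x')\leq4$.

Now suppose there is an admissible edge, and take $Q$ as in Lemma
\ref{shadow}. That lemma and (P2) give $\S(A;\A)\subset\pi_A(\B)$. Let
$x\in\pi_A(\B)$, with $S$ as in (P3).

Let $R$ be a reduction of $T_{\{A\}}$ along $Q$. It is compatible with $Q$.
Now reduce $Q\cup R$ along $S$. Each surgery of the union acts on $Q$
either as a legal surgery or trivially, and likewise on $R$. So the result
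is $Q'\cup R'$, where $Q'$ is a descendant of $Q$ that is tight and
relative to $\B$, and $\V(R')=\{A\}$. The edges of $Q'$ crossed by $A$ are
admissible. Together with (S2), this gives $\V(A|Q')=\A$.

Choose $W\in S$ extreme for $R'$, with direction $Y$, and let $w\in A|S$ be
the vertex it determines. Suppose $V\in Q'$ cuts $\partial A$ and crosses
$W$. By (L2) each side of $V$ contains a coset cut by $W$. These cosets are
not $\partial A$, so they lie in $Y$. Then $V$ crosses $Y$, which is
impossible because $Q'$ and $R'$ are compatible.

Thus $w$ is compatible with $A|Q'$, and $x$ is within 2 of every vertex of
$A|Q'\subset\S(A;\A)$. If $\A$ is not sporadic, Lemma \ref{unbounded}
completes the proof. If $\A$ is sporadic, then $A|Q'$ has an edge $c$ with
$\V(c)=\A$. A one-edge splitting is determined by its vertex groups, so
$c$ does not depend on $x$. Hence $\pi_A(\B)$ lies in the ball of radius 2
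about $c$.
\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Main Theorem (2)]
Put $\B_i=\{A_j:j\neq i\}$ and $\pi_i=\pi_{A_i}(\B_i)$. Suppose that
$d(A_i|G,\pi_i)\geq4$ for all $i$. Then $\supp\B_i$ does not carry $A_i$.
So $T_i=T_{\B_i}$ is defined and $\emptyset\neq A_i|T_i\subset\pi_i$.

For an edge $U$, let $J(U)$ be the set of $i$ such that $A_i$ is not
elliptic in $U$. For $i\in J(U)$ put $\delta_i(U)=d(A_i|G,A_i|U)$. Call $U$
\emph{good} if
\begin{itemize}
\item $J(U)\neq\emptyset$, and $A_i$ crosses $U$ once for each $i\in J(U)$,
  and
\item $\delta_i(U)\leq3$ for all $i\in J(U)$, with equality for at most
  one $i$.
\end{itemize}

We first construct a good edge. Put $U_0=G$ and consider $i=1,\dots,k$ in
turn. If $A_i$ is elliptic in $U_{i-1}$, let $U_i=U_{i-1}$. Otherwise
$A_i|U_{i-1}\subset A_i|G$ by (S3), because all earlier surgeries were
along splittings in which $A_i$ is elliptic. Apply Proposition
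\ref{key}(b) to $U_{i-1}$ and $T_i$. It gives an edge $U_i$ that $A_i$
crosses once, with $\delta_i(U_i)\leq2$. By (S3), each later step either
preserves these two properties or makes $A_i$ elliptic for good. So $U_k$
is good.

Choose a good $U$ with $|J(U)|$ minimal. If $J(U)=\{i\}$, then
$A_i|U\in\pi_i$ by (P2), which is impossible since $\delta_i(U)\leq3$. So
we can choose $j\in J(U)$ that maximizes $\delta_j(U)$, and another index
$i\in J(U)$. Among the good edges with the same restrictions to
$A_1,\dots,A_k$, take $U$ to minimize the number of crossings with $T_i$.

Since $\delta_i(U)\leq2$, we have $d(A_i|U,A_i|T_i)\geq2$. So there is a
surgery of $U$ along $T_i$, and by (S1) and Lemma \ref{illegal} it is legal
for $A_i$. Let $U',U''$ be the edges determined by its pieces $Z_1,Z_2$.
Both are compatible with $U$ and tight for every $A_l$, and $J(U'),J(U'')
\subset J(U)$. By (S3), each $l\in J(U)-\{i\}$ belongs to exactly one of
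$J(U'),J(U'')$, and the restriction of that edge to $A_l$ is $A_l|U$.

Say $j\in J(U')$. If $J(U'')$ were nonempty, then $U''$ would be good,
because only $\delta_i(U'')$ could equal 3. This contradicts the minimality
of $|J(U)|$. So $Z_2$ cuts no coset of any $A_l$. Being contained in $Z$,
it misses each such coset that $Z$ cuts. Hence $U'$ is good and has the
same restrictions as $U$. But it has fewer crossings with $T_i$, a
contradiction.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Main Theorem (3)]
Suppose $s\in A|G$ and $t\in A|G'$ have $d(s,t)\geq3$. They are represented
by halfspaces $X\in G$ and $Y\in G'$ whose traces on $\partial A$ cross.
Then $X$ and $Y$ cross. After conjugating $A$, we may assume that $(X,Y)$
belongs to a fixed finite list.

Let $\Sigma$ be the set of $a\in A$ such that the traces of $aY$ and $X$ on
$\partial A$ cross. It is a subset of the finite set $\{g\in\FF_n:
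gY\text{ crosses }X\}$, so there are finitely many possibilities for
$\Sigma$. By Lemma \ref{fill}, no proper free factor of $A$ contains
$\Sigma$. An intersection of free factors is a free factor, so $A$ is the
smallest free factor of $\FF_n$ containing $\Sigma$. Thus $\Sigma$
determines $A$.
\end{proof}

\section{Consequences}

We continue to assume that $n\geq3$ and that the factors to which we
project are proper and have rank $\geq2$.

\begin{cor}\label{axioms}
\begin{enumerate}[(a)]
\item If $\pi_A(B)$ is bounded for all distinct $A,B\in\Y$, then all these
  sets have diameter $\leq4$, and $\Y$ satisfies (B1) and (B2) with
  $K=11$.
\item If $d_\F(A,B)>3$, then $\diam\pi_A(B)\leq4$. For every $n\geq3$ there
  are factors at distance 3 with $\pi_A(B)$ unbounded.
\item If $(B_i)$ is a geodesic in $\F$ and each $\pi_A(B_i)$ is bounded,
  then the diameter of $\bigcup_i\pi_A(B_i)$ is bounded in terms of $n$.
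\end{enumerate}
\end{cor}

\begin{proof}
(a) The diameter bound is part (1) of the Main Theorem. Apply part (2) to
$A,B$ and a graph in which $C$ is a subgraph. It shows that one of
$d_A(B,C)$, $d_B(A,C)$ is at most $4+3+4$. For (B2), apply part (3) to
graphs in which $A$ and $B$, respectively, are subgraphs.

(b) Suppose there is an admissible edge. After conjugation, $B$ fixes a
vertex of the minimal $A$-subtree. Let $V$ be its stabilizer in $\FF_n$.
This subtree has one $A$-orbit of edges and $\rk A\geq2$, so $A\cap
V\neq1$. The path $A,\,A\cap V,\,V,\,B$ shows that $d_\F(A,B)\leq3$. For
sharpness take $\FF_n=A*B$. Then $\pi_A(B)=\S(A)$, and homology shows that
$d_\F(A,B)>2$.

(c) When every $B_i$ is at distance $>4$ from $A$, this is \cite[Theorem
5.3]{BF}. In general the vertices at distance $\leq4$ from $A$ lie in a
subsegment of length $\leq8$. Consecutive projections intersect, since
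nested factors are subgraphs of a common graph, and each has diameter
$\leq4$.
\end{proof}

We turn to the relations among projections. For a finite family $\Y$ of
factors, let $I(\Y)\subset\prod_{C\in\Y}\S(C)$ be the image of Outer space.
It consists of the tuples $(x_C)$ for which there is one marked graph $G$
with $x_C\in C|G$ for all $C$. The product carries the sup metric. For
many families, part (2) of the Main Theorem accounts for all relations.

\begin{cor}\label{independent}
Suppose no member of $\Y$ is carried by the support of the others. Then
$I(\Y)$ is within Hausdorff distance 4 of the union, over all orderings
$A_1,\dots,A_k$ of $\Y$, of the products
$$\prod_{i=1}^k\pi_{A_i}(\{A_1,\dots,A_{i-1}\}).$$
\end{cor}

\begin{proof}
Given $G$, use part (2) to choose $A_k$, apply it to the remaining factors
to choose $A_{k-1}$, and so on. Conversely, let $(x_i)$ lie in one of the
products. Suppose a marked graph realizes $x_1,\dots,x_{i-1}$ up to
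distance 1. By (P3) and (P1), another one realizes $x_1,\dots,x_i$ up to
distance 1.
\end{proof}

For general families we need one more lemma. For each pair $(A,\B)$ with
an admissible edge, fix a maximal $Q$ as in Lemma \ref{shadow} and a
reduction $R_{A,\B}$ of $T_{\{A\}}$ along $Q$.

\begin{lemma}\label{rigid}
Let $U$ be admissible for $(A,\B)$. Suppose $C$ is carried by
$\supp(\B\cup\{A\})$, is not conjugate into $A$, and is not elliptic in
$U$. Then $C|U$ is compatible with $C|R_{A,\B}\neq\emptyset$.
\end{lemma}

\begin{proof}
Write $R=R_{A,\B}$. Since $\V(R)=\{A\}$, the factor $C$ is not elliptic in
$R$. Let $X\in U$ cut $\partial A$ and express it as in Lemma
\ref{shadow}(a). The halfspaces of $Q$ that cut no $A$-coset belong to
edges relative to $\B\cup\{A\}$, so they cut no $C$-coset. Thus on any
$C$-coset $L$, the halfspace $X$ has the same trace as some Boolean
combination $X'$ of halfspaces of $Q$ that cut $\partial A$.

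Let $Y\in R$, with the side chosen to miss $\partial A$. A halfspace of $Q$
that cuts $\partial A$ does not cut $Y$, because $Q$ and $R$ are
compatible. So $X'$ does not cut $Y$, and the traces of $X$ and $Y$ on $L$
do not cross.
\end{proof}

Let $\B\subsetneq\Y$ and $J=\Y-\B$. A \emph{layer over $\B$} is a subset of
$\prod_{C\in J}\S(C)$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] Suppose $\supp\B$ carries no member of $J$. The layer is
  $\prod_{C\in J}C|T_\B$.
\item[(II)] Let $A\in J$. Suppose $\supp(\B\cup\{A\})$ carries every
  member of $J$, and some edge admissible for $(A,\B)$ has no member of
  $J$ elliptic. Let $\A$ be the shadow of $\B$ in $A$. The layer consists
  of the tuples with
  \begin{itemize}
  \item $x_A\in\S(A;\A)$,
  \item $x_C\in C|x_A$ if $C\neq A$ is conjugate into $A$, and
  \item $x_C\in C|R_{A,\B}$ if $C$ is not conjugate into $A$.
  \end{itemize}
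\end{enumerate}
A \emph{cell} of $\Y$ is the product of a layer over some $\B\subsetneq\Y$
with a cell of $\B$. The empty family has one cell, a point. There are
finitely many cells. If no member of $\Y$ is conjugate into another, then
each cell is a product of simplices and relative splitting complexes.

\begin{thm}\label{joint}
For every finite family $\Y$ of proper free factors of rank $\geq2$, the
set $I(\Y)$ is within Hausdorff distance $10n$ of the union of the cells
of $\Y$.
\end{thm}

\begin{proof}
We first show that cells lie in the 1-neighborhood of $I(\Y)$. Let $(x_C)$
be a tuple in a layer over $\B$. By (P1) and induction, it suffices to find
a splitting $T$ relative to $\B$ with $C|T\neq\emptyset$ and
$d(x_C,C|T)\leq1$ for all $C\in J$.

In case (I) take $T=T_\B$. In case (II) choose an admissible $U$ with
$A|U=x_A$, and enlarge it to a maximal tight splitting $T$ relative to
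$\B$. If $C$ is conjugate into $A$, then $x_C\in C|T$. Any other $C\in J$
is not elliptic in $T$, by Lemma \ref{shadow}(a). An edge of $T$ in which
$C$ is not elliptic cannot be relative to $\B\cup\{A\}$, so it is
admissible. Lemma \ref{rigid} gives $d(x_C,C|T)\leq1$.

For the converse, fix a marked graph $G$. By induction it suffices to find
a tuple in some layer such that each $x_C$ is within $10n$ of every vertex
of $C|G$. For a splitting $S$, let $\E(S)$ be the set of elliptic members
of $\Y$. Call $S$ \emph{$r$-close} if $\E(S)\neq\Y$ and
$$\diam(C|G\cup C|S)\leq r\quad\text{for all }C\in\Y-\E(S).$$
Thus $G$ is 1-close.

Let $S$ be $r$-close and put $\B=\E(S)$. Perform surgeries along $T_\B$
until some member of $\Y$ crosses an edge once or no surgery is possible.
The result $S'$ has $\E(S')=\B$, and it is $(r+4)$-close by Proposition
\ref{key}(a). There are three cases.

{\it Case 1. No member of $\Y$ crosses an edge of $S'$ once.} Then $T_\B$
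is compatible with $S'$, so it is $(r+5)$-close. We stop and use the layer
(I) over $\B$.

Otherwise some $A\in\Y$ crosses an edge $U\subset S'$ once. Put
$\B'=\E(U)\supset\B$, so that $U$ is admissible for $(A,\B')$.

{\it Case 2. $\supp(\B'\cup\{A\})$ carries every member of $\Y$.} Then $A$
defines a layer (II) over $\B'$. By Lemma \ref{rigid} it contains a tuple
with $x_A=A|U$ in which each $x_C$ is within $r+5$ of every vertex of
$C|G$. We stop and use this tuple.

{\it Case 3. Some member of $\Y$ is not carried by
$\supp(\B'\cup\{A\})$.} Let $S''$ be a reduction of $T_{\B'\cup\{A\}}$
along $U$, using surgeries that are legal for $A$. It is compatible with
$U$ and relative to $\B'\cup\{A\}$. By (S2) we have $\E(S'')\neq\Y$. A
member of $\Y$ that is not elliptic in $S''$ is not elliptic in $U$, so
$S''$ is $(r+5)$-close. We repeat the argument with $S''$.

In Case 3 the proper free factor system $\supp\E(S)$ strictly increases,
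since it comes to carry $A$. A chain of proper free factor systems has at
most $2n-1$ terms, because the sum of $2\rk V-1$ over the members $V$
strictly increases along it and lies in $[0,2n-2]$. So we stop after at
most $2n-1$ rounds, with error at most $1+5(2n-1)<10n$.
\end{proof}

\section{Final remarks}\label{further}

\subsection{Failure of the consistency theorem}

For a surface, a tuple of points in the curve complexes of subsurfaces
comes from a marking, up to bounded error, as soon as every pair of its
coordinates does so uniformly \cite[Theorem 4.3]{BKMM}. For $\FF_n$,
$n\geq4$, it is not even enough to test $m=\lfloor n/2\rfloor$ coordinates
at a time.

Let $a_1,b_1,\dots,a_m,b_m$ be part of a basis, and put
$$A_i=\<a_i,b_i\>\quad(1\leq i\leq m),\qquad
A_0=\<a_1\cdots a_m,\ b_1\cdots b_m\>.$$
Each $\B_i=\{A_j:j\neq i\}$ is a free factor system, and its homology
contains that of $A_i$. If the shadow of $\B_i$ in $A_i$ were empty, some
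admissible edge would restrict to a nonseparating edge of $A_i$. The dual
class in $H^1(\FF_n;\Z/2)$ would then vanish on $\B_i$ but not on $A_i$,
which is impossible. Since $\rk A_i=2$, the shadow is sporadic and
$\pi_{A_i}(\B_i)$ is bounded.

Fix a marked graph $G_0$. Define a tuple indexed by all free factors of
rank $\geq2$ by choosing $x_{A_i}$ at distance $\geq N$ from
$\pi_{A_i}(\B_i)$, and $x_C\in C|G_0$ for all other $C$. By part (2) of the
Main Theorem, every marked graph misses this tuple by at least $N-4$ in
some coordinate.

On the other hand, for each $i$ we can blow up $T_{\B_i}$ to a marked graph
that realizes all $x_{A_j}$, $j\neq i$. A factor $C\notin\{A_0,\dots,A_m\}$
is not elliptic in $T_{\B_i}$. Join $G_0$ to a graph containing $T_{\B_i}$
by a fixed sequence of marked graphs with consecutive terms compatible.
This bounds $d(x_C,C|T_{\B_i})$ independently of $C$ and $N$. So any $m$
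coordinates are realized simultaneously, with an error independent of $N$.

\subsection{Coloring by homology}

The coloring in Theorem \ref{old} uses the homology of all double covers,
whereas for projections to free factor complexes the image in
$H_1(\FF_n;\Z/2)$ suffices \cite{T}. For splitting complexes this simpler
coloring works exactly when $n\leq4$.

For $n\geq5$, the factors in \eqref{example} differ by an automorphism that
acts trivially on $H_1(\FF_n;\Z)$. They therefore share a color in every
equivariant coloring on which $Out(\FF_n)$ acts through $GL_n(\Z)$.

Conversely, suppose $A\neq B$ have the same image in $H_1(\FF_n;\Z/2)$ and
$\pi_A(B)$ is unbounded. They have equal rank, so $A$ is not conjugate
into $B$. Take $T$ as in the proof of Lemma \ref{shadow}(c). The map
$T_A/A\to T/\FF_n$ is bijective on edges. It is zero on $H_1(\,\cdot\,;
\Z/2)$, because $B$ is elliptic. So $T_A/A$ is a tree. Since the shadow is
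not sporadic, at least three of its vertices have nontrivial groups. By
homology, all of them map to the vertex that carries $B$. Hence $T/\FF_n$
has first Betti number $\geq2$, and $n\geq\rk B+2=\rk A+2\geq5$.

\subsection{Constants}

We do not know whether the diameter bound 4 in part (1) of the Main
Theorem or the constant 3 in part (2) is optimal. Nor do we know whether
the error in Theorem \ref{joint} can be made independent of $n$, as it is
in Corollary \ref{independent}.

\end{document}
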